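\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ux}{\underline{\xi}}
\newcommand{\om}{\omega}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\os}{\omega^{\ast}}
\newcommand{\wos}{\widehat{\omega}^{\ast}}
\newcommand{\ws}{w^{\ast}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hws}{\widehat{w}^{\ast}}
\newcommand{\Ws}{W^{\ast}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Equality in the Bugeaud--Laurent inequalities]{Equality in the Bugeaud--Laurent inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz determined the triples of exponents of Diophantine approximation that give equality in either of two inequalities of Bugeaud and Laurent, and bounded from below the Hausdorff and packing dimensions of the corresponding sets in $\mathbb{R}^n$. We give a short proof of this result, infinite exponents included. In suitable coordinates both families of triples are described by $1\leq x\leq y\leq\infty$. Necessity follows from a sharpening of the two inequalities. Sufficiency and the dimension bounds follow from one formula for the templates involved, together with the variational principle.
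\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J82}

\section{Introduction}

\subsection{The four exponents}

Let $n\geq 2$ and let $\ux=(\xi_1,\ldots,\xi_n)\in\mathbb{R}^n$ be such that $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\mathbb{Q}$. We write $\om$ (resp.\ $\wo$) for the supremum of all $\eta$ for which
\[
1\leq m_0\leq X,\qquad \max_{1\leq i\leq n}|m_0\xi_i-m_i|\leq X^{-\eta}
\]
is solvable in integers $m_i$ for some arbitrarily large (resp.\ all large) $X$. The exponents $\os$ and $\wos$ are defined in the same way from
\[
1\leq\max_{1\leq i\leq n}|m_i|\leq X,\qquad |m_0+m_1\xi_1+\cdots+m_n\xi_n|\leq X^{-\eta}.
\]
It is classical that $1/n\leq\wo\leq\min\{1,\om\}$ and $n\leq\wos\leq\os$.

\subsection{The inequalities of Bugeaud and Laurent}

Khintchine's transference principle was refined in \cite{BL} to
\[
\om\geq\frac{(\wos-1)\os}{((n-2)\wos+1)\os+(n-1)\wos},\qquad
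\os\geq\frac{(n-1)\om+\wo+n-2}{1-\wo}.
\]
Following German and Moshchevitin \cite{GM}, we rearrange these estimates as
\begin{align}
1+\frac1\om&\leq\Big(1+\frac1\os\Big)\frac{n-1}{1-1/\wos},\tag{BL1}\label{BL1}\\
1+\os&\geq(1+\om)\,\frac{n-1}{1-\wo}.\tag{BL2}\label{BL2}
\end{align}
With $1/\infty=0$ and $1/0=\infty$, this form also makes sense for infinite exponents. Schmidt and Summerer \cite{SS2} reproved both estimates by parametric geometry of numbers. Laurent \cite{La} showed that they are sharp for $n=2$, and Schleischitz \cite{Sch} found all cases of equality for every $n$.

\section{Main result: The cases of equality}

As in \cite{Sch}, but suppressing $n$ from the notation, put
\begin{gather*}
\rho_1(z)=\frac{z}{(n-1)z+n},\qquad \tau_1(z)=nz+n-1,\\
\rho_2(z)=\frac{(2n-4)z^2+(2n-1)z+1-(z+1)\sqrt{(4n-4)z+1}}{2\big((n-2)^2z^2+(2n^2-6n+3)z+n^2-2n\big)},\\
\tau_2(z)=\frac{z^2}{2}+\Big(n-\frac12\Big)z+n-2+\frac{z+1}{2}\sqrt{z(z+4n-4)}.
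\end{gather*}
At $z=\infty$ we use the limits $\rho_1=1/(n-1)$, $\rho_2=1/(n-2)$ and $\tau_1=\tau_2=\infty$. We prove the following two theorems, which are Theorems 2.1 and 2.2 of \cite{Sch}. All numbering in \cite{Sch} refers to the arXiv version.

\begin{theorem}[Schleischitz]\label{A}
There is $\ux$ with $(\os,\wos,\om)=(\ws,\hws,w)$ and equality in \eqref{BL1} if and only if
\begin{equation}\label{R1}
\ws\in[n,\infty],\qquad w\in[\rho_1(\ws),\rho_2(\ws)],\qquad
\hws=\frac{1+1/w}{1/w-(n-2)-(n-1)/\ws}.
\end{equation}
For each such triple, these $\ux$ form a set of Hausdorff dimension at least $n-2$ and packing dimension at least $n-2+1/n$.
\end{theorem}

\begin{theorem}[Schleischitz]\label{B}
There is $\ux$ with $(\om,\wo,\os)=(w,\hw,\ws)$ and equality in \eqref{BL2} if and only if
\begin{equation}\label{R2}
w\in[1/n,\infty],\qquad \ws\in[\tau_1(w),\tau_2(w)],\qquad
\hw=\frac{\ws-(n-1)w-n+2}{1+\ws}.
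\end{equation}
For each such triple, these $\ux$ form a set of packing dimension at least $1/2$, whose Hausdorff dimension is positive if $w<\infty$.
\end{theorem}

For $w=\infty$ the last expression in \eqref{R2} is indeterminate. We then admit every $\hw\in[1/n,1]$, which is the strongest reading of the existence claim.

The non-existence parts are obtained in \cite[Sections 5.8, 6.3]{Sch} by determining the local shape of an extremal combined graph and arguing, case by case, that it cannot be continued. We replace this by the following inequalities, which appear to be new.

\begin{theorem}\label{C}
\textup{(a)} If $\os<\infty$, then with $x=(\wos-1)/(n-1)$ and $y=\os/\wos$ we have
\[
\frac{1+1/\om}{1+1/\os}\leq n-2+\frac1x+\min\Big\{1,\frac yx\Big\}.
\]
\textup{(b)} If $\om<\infty$, then $\wo<1$, and with $x=(n-1)\wo/(1-\wo)$ and $y=\om/\wo$ we have
\[
\frac{1+\os}{1+\om}\geq n-2+x+\max\Big\{1,\frac xy\Big\}.
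\]
\end{theorem}

Replacing the minimum and the maximum by $1$ gives exactly \eqref{BL1} and \eqref{BL2}. So equality there forces $x\leq y$, and this is the condition that $\rho_2$ and $\tau_2$ encode.

For existence we use the templates of \cite{Sch}, except that we let their parameters vary from one period to the next. The simplification is that both families come from the single formula \eqref{path}. No separate preperiod is needed, no switch points have to be located and ordered, and the boundary cases require no compactness argument. The dimension bounds come from a pointwise estimate of the contraction rate, so its averages need not be evaluated.

Section \ref{pgn} states the general results that we take from parametric geometry of numbers, all of which are also used in \cite{Sch}. Section \ref{coord} passes to the coordinates $x,y$. Sections \ref{pA} and \ref{pB} prove Theorems \ref{A} and \ref{B}, each with its half of Theorem \ref{C}. Section \ref{fin} contains comments on related work.

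\section{Parametric geometry of numbers}\label{pgn}

\subsection{Successive minima and exponents}

For $\ux\in\mathbb{R}^n$ and $q\geq0$, let $L_1(q)\leq\cdots\leq L_{n+1}(q)$ be the logarithms of the successive minima, with respect to $\mathbb{Z}^{n+1}$, of the convex body
\[
\max_{1\leq i\leq n}|z_i|\leq1,\qquad |z_0+z_1\xi_1+\cdots+z_n\xi_n|\leq e^{-q}.
\]
Put $\mathbf{L}_{\ux}=(L_1,\ldots,L_{n+1})$. The numbers $1,\xi_1,\ldots,\xi_n$ are linearly independent over $\mathbb{Q}$ exactly when $L_1(q)\to\infty$. In that case the lower and upper limits of $L_1(q)/q$ are $1/(1+\os)$ and $1/(1+\wos)$, and those of $L_{n+1}(q)/q$ are $1/(1+1/\wo)$ and $1/(1+1/\om)$. These formulas are due to Schmidt and Summerer \cite{SS1,SS2}; see \cite[Proposition 3.1]{Roy2} for this normalization.

\subsection{Templates and the variational principle}

\begin{definition}
A \emph{template} is a continuous piecewise linear map $\bP=(P_1,\ldots,P_{n+1})$ from $[0,\infty)$ to $\mathbb{R}^{n+1}$ such that
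\begin{enumerate}
\item[(i)] $P_1\leq\cdots\leq P_{n+1}$ and $P_1(q)+\cdots+P_{n+1}(q)=q$;
\item[(ii)] every $P_j$ is non-decreasing;
\item[(iii)] on any interval where $P_j<P_{j+1}$, the sum $P_1+\cdots+P_j$ is convex with slopes in $\{0,1\}$.
\end{enumerate}
It is \emph{proper} if $P_1(q)\to\infty$. Its local and average \emph{contraction rates} are
\[
\delta(q)=n+1-\min\{j:P_j'(q)>0\},\qquad \Delta(q)=\frac1q\int_0^q\delta(z)\,dz.
\]
\end{definition}

The substitution $q=(n+1)T/n$, $f_j(T)=P_j(q)-T/n$ turns these into the $1\times n$ templates of Das, Fishman, Simmons and Urba\'nski \cite[Section 2]{DFSU1}, with the same contraction rates. We have only normalized $f_1+\cdots+f_{n+1}=0$, which costs an additive constant.

\begin{theorem}\label{VP}
\textup{(a)} For every $\ux\in\mathbb{R}^n$ there is a template $\bP$ such that $\mathbf{L}_{\ux}-\bP$ is bounded.

\textup{(b)} For every template $\bP$, the set $M(\bP)$ of all $\ux\in\mathbb{R}^n$ for which $\mathbf{L}_{\ux}-\bP$ is bounded is non-empty, and
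\[
\dim_H M(\bP)\geq\liminf_{q\to\infty}\Delta(q),\qquad
\dim_P M(\bP)\geq\limsup_{q\to\infty}\Delta(q).
\]
\end{theorem}

Part (a) goes back to \cite{SS2} and the non-emptiness to Roy \cite{Roy1,Roy2}. The dimension bounds are one half of the variational principle, stated in \cite[Section 2]{DFSU1} and proved in \cite{DFSU2}.

For a proper template and large $q$, put
\[
\Ws=\frac{P_2+\cdots+P_{n+1}}{P_1},\qquad W=\frac{P_{n+1}}{P_1+\cdots+P_n}.
\]
Then $1+\Ws=q/P_1$ and $1+1/W=q/P_{n+1}$. Hence every $\ux\in M(\bP)$ satisfies our independence assumption and has
\begin{equation}\label{dict}
\os=\limsup\Ws,\quad \wos=\liminf\Ws,\quad \om=\limsup W,\quad \wo=\liminf W.
\end{equation}
We also record a standard consequence of the definition.

\begin{lemma}\label{gap}
Let $\bP$ be proper and $1\leq j\leq n$. For every large $q$ there are $r\leq s\leq t$, tending to infinity with $q$, such that $q\in[r,t]$ and
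\begin{itemize}
\item $P_j=P_{j+1}$ at $r$ and at $t$;
\item $P_1,\ldots,P_j$ are constant on $[r,s]$, and $P_{j+1},\ldots,P_{n+1}$ are constant on $[s,t]$.
\end{itemize}
In particular, the minimum of $P_{n+1}/P_1$ on $[r,t]$ is attained at $r$ or at $t$.
\end{lemma}

\begin{proof}
By (i) and (ii), the first $j$ components are constant where their sum has slope $0$, and the others are constant where it has slope $1$. If $P_j<P_{j+1}$ held on a half-line, then by (iii) either $P_1$ or $P_{n+1}$ would eventually be constant, contrary to properness. So we may take the last $r\leq q$ and the first $t\geq q$ at which $P_j=P_{j+1}$. Then (iii) provides $s$. The quotient $P_{n+1}/P_1$ is non-decreasing on $[r,s]$ and non-increasing on $[s,t]$.
\end{proof}

\section{Reformulation in terms of $x$ and $y$}\label{coord}

\begin{lemma}\label{xy}
As $(x,y)$ runs through $1\leq x\leq y\leq\infty$, the formulas
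\begin{align}
\hws&=1+(n-1)x, & \ws&=y\hws, & \frac1w&=n-2+\frac1x+\frac1{xy},\label{P1}\\
\frac1\hw&=1+\frac{n-1}{x}, & w&=y\hw, & \ws&=n-2+x+xy\label{P2}
\end{align}
produce exactly the triples \eqref{R1} and \eqref{R2}, respectively. These triples give equality in \eqref{BL1} and \eqref{BL2}, respectively.
\end{lemma}

\begin{proof}
For $z>0$ let $g(z)=\frac12\big(z+\sqrt{z(z+4n-4)}\big)$, the positive root of $X^2=z(n-1+X)$. The function $g$ is increasing, $g(1/n)=1$, and
\[
1+\tau_1(z)=(1+z)n,\qquad 1+\tau_2(z)=(1+z)(n-1+g(z)).
\]

Let $y<\infty$. Given the first equation in \eqref{P2}, the other two are equivalent to
\[
xy=w(n-1+x),\qquad 1+\ws=(1+w)(n-1+x).
\]
The second of these is equality in \eqref{BL2}, that is, the formula for $\hw$ in \eqref{R2}. By the first, $1\leq x\leq y$ means $1\leq x\leq g(w)$. This amounts to $w\geq1/n$ and $\tau_1(w)\leq\ws\leq\tau_2(w)$.

Likewise, given the first equation in \eqref{P1}, the other two are equivalent to
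\[
\frac1{xy}=\frac1\ws\Big(n-1+\frac1x\Big),\qquad 1+\frac1w=\Big(1+\frac1\ws\Big)\Big(n-1+\frac1x\Big).
\]
The second is equality in \eqref{BL1}, that is, the formula for $\hws$ in \eqref{R1}. Now $1\leq x\leq y$ means $g(1/\ws)\leq1/x\leq1$, which amounts to $\ws\geq n$ and $\tau_2(1/\ws)\leq1/w\leq\tau_1(1/\ws)$. This is \eqref{R1}, because $\rho_i(z)\tau_i(1/z)=1$. The last identity is clear for $i=1$. For $i=2$ put
\[
A=(2n-4)z^2+(2n-1)z+1,\qquad B=(z+1)\sqrt{(4n-4)z+1},
\]
and let $D$ be the denominator of $\rho_2(z)$. Then $\rho_2(z)=(A-B)/D$ and $\tau_2(1/z)=(A+B)/(2z^2)$, while expanding gives $A^2-B^2=2z^2D$.

Finally let $y=\infty$. In \eqref{P1} we get $\ws=\infty$ and all values $1/w=n-2+1/x$ in $[n-2,n-1]$, with $\hws=x(1+1/w)$ as in \eqref{R1}. In \eqref{P2} we get $w=\ws=\infty$ and all $\hw\in[1/n,1]$. Equality in \eqref{BL1}, resp.\ \eqref{BL2}, is again immediate.
\end{proof}

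\section{Proof of Theorem \ref{A}}\label{pA}

\subsection{A general construction}

To pass from a point $\bu$ to a point $\bv$, we let a level $h$ rise. It picks up the $j$-th coordinate at height $u_j$ and leaves it at height $v_j$.

\begin{lemma}\label{sweep}
Let $\bu^{(0)}=\mathbf{0}$, and let $\bu^{(1)},\bu^{(2)},\ldots\in\mathbb{R}^{n+1}$ satisfy $0<u^{(k)}_1\leq\cdots\leq u^{(k)}_{n+1}$ and $u_1^{(k)}\to\infty$. Assume that any two consecutive terms $\bu=\bu^{(k)}$, $\bv=\bu^{(k+1)}$ satisfy
\begin{equation}\label{inter}
u_{j+1}\leq v_j\qquad(1\leq j\leq n),
\end{equation}
and join them by the path
\begin{equation}\label{path}
P_j=\min\{\max\{h,u_j\},v_j\},\qquad u_1\leq h\leq v_{n+1}.
\end{equation}
Parametrized by $q=P_1+\cdots+P_{n+1}$, these paths form a proper template. On each path with $k\geq1$, both $\Ws$ and $W$ attain their maxima at endpoints, $\Ws$ is minimal at $h=v_1$, and $W$ is minimal at $h=u_{n+1}$.
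\end{lemma}

\begin{proof}
By \eqref{inter} we have $u_j\leq v_j$ for all $j$, and the intervals $[u_j,v_j]$ cover $[u_1,v_{n+1}]$. So $q$ is a strictly increasing piecewise linear function of $h$. Conditions (i), (ii) and properness are clear. On every path, $P_j=P_{j+1}$ holds in the non-empty range $u_{j+1}\leq h\leq v_j$. An interval where $P_j<P_{j+1}$ therefore lies within the part $h\geq v_j$ of one path followed by the part $h\leq u_{j+1}$ of the next. The sum $P_1+\cdots+P_j$ has slope $0$ on the former part and slope $1$ on the latter. This proves (iii).

For $h\leq v_1$ the quotient $q/P_1=\sum_j\max\{1,u_j/h\}$ is non-increasing. For $h\geq v_1$ it increases, as $P_1$ is constant. Similarly, $q/P_{n+1}$ increases for $h\leq u_{n+1}$, and for $h\geq u_{n+1}$ it equals $\sum_j\min\{1,v_j/h\}$, which is non-increasing. The claims on $\Ws$ and $W$ follow.
\end{proof}

\subsection{Existence}

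Let $1\leq x\leq y\leq\infty$. Put $a_0=1$ and, for $k\geq0$,
\begin{equation}\label{seq}
x_k=\min\{x,k+1\},\qquad y_k=\min\{y,k+1\}+\frac1{k+1},\qquad a_{k+1}=y_ka_k.
\end{equation}
All that matters is that $1\leq x_k\leq y_k<\infty$, $x_k\to x$, $y_k\to y$ and $a_k\to\infty$. We apply Lemma \ref{sweep} to
\[
\bu^{(k)}=(a_{k-1},\,a_k,\,x_ka_k,\ldots,x_ka_k),\qquad k\geq1.
\]
Condition \eqref{inter} holds because $x_ka_k\leq a_{k+1}$. At $\bu^{(k)}$ we have
\[
\Ws=y_{k-1}\big(1+(n-1)x_k\big),\qquad \frac1W=n-2+\frac1{x_k}+\frac1{x_ky_{k-1}}.
\]
At $h=v_1$ the path passes through $(a_k,a_k,x_ka_k,\ldots,x_ka_k)$, where $\Ws=1+(n-1)x_k$. By \eqref{dict}, every $\ux$ in the non-empty set $M(\bP)$ has the exponents \eqref{P1}. By Lemma \ref{xy}, all triples \eqref{R1} occur.

\subsection{The metrical claims}

In this template $P_3=\cdots=P_{n+1}$ throughout. Hence $\delta\geq n-2$, and $\delta\geq n-1$ wherever $P_1'+P_2'>0$. As $P_1'+P_2'\leq1$, we get $\delta\geq n-2+P_1'+P_2'$, and so
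\[
\Delta(q)\geq n-2+\frac{P_1(q)+P_2(q)}{q}.
\]
There are arbitrarily large $q$ with $P_2=P_3$, and there $q=P_1+nP_2\leq n(P_1+P_2)$. Theorem \ref{VP}(b) yields $\dim_HM(\bP)\geq n-2$ and $\dim_PM(\bP)\geq n-2+1/n$.

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Take a template $\bP$ with $\ux\in M(\bP)$. It is proper, and \eqref{dict} holds. Lemma \ref{gap} with $j=1$ gives, as $q\to\infty$,
\begin{equation}\label{ratio1}
\frac{P_2(q)}{P_1(q)}\leq\frac{P_2(t)}{P_1(r)}=\frac{P_1(t)}{P_1(s)}=\frac{\Ws(s)}{\Ws(t)}\leq y+o(1).
\end{equation}
At $r$ and $t$ we have $P_1=P_2$, hence $\wos-o(1)\leq\Ws\leq1+(n-1)P_{n+1}/P_1$. Thus $P_{n+1}/P_1\geq x-o(1)$ holds at $r$ and $t$, and therefore at $q$. Together with \eqref{ratio1}, this shows that for all large arguments
\begin{equation}\label{low}
\frac{P_1}{P_{n+1}}\leq\frac1x+o(1),\qquad \frac{P_2}{P_{n+1}}\leq\min\Big\{1,\frac yx\Big\}+o(1).
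\end{equation}

The continuous function $\Ws$ increases wherever $P_1$ is constant, and $P_1$ is unbounded. So $\Ws(q)\to\os$ along a sequence of points $q\to\infty$ with $P_1'(q)>0$. Apply Lemma \ref{gap} to such a point, with any $j$. Since $P_1$ is constant on $[r,s]$, we have $q\in[s,t]$, whence
\[
\frac{P_{j+1}(q)}{P_{n+1}(q)}=\frac{P_j(t)}{P_{n+1}(t)}.
\]
We bound this quotient by \eqref{low} for $j=1,2$, and by $1$ for $3\leq j\leq n$. Summing over $j$ gives
\[
\frac{1+1/W(q)}{1+1/\Ws(q)}=\frac{P_2(q)+\cdots+P_{n+1}(q)}{P_{n+1}(q)}\leq\frac1x+\min\Big\{1,\frac yx\Big\}+n-2+o(1).
\]
Since $\Ws(q)\to\os$ and $1/W(q)\geq1/\om-o(1)$, the claim follows.
\end{proof}

Now let $\ux$ give equality in \eqref{BL1}. Put $x=(\wos-1)/(n-1)\geq1$ and $y=\os/\wos$, with $y=\infty$ if $\os=\infty$. The equality says that $(\os,\wos,\om)$ is given by \eqref{P1}. We have $x\leq y$, trivially if $\os=\infty$ and by Theorem \ref{C}(a) otherwise. By Lemma \ref{xy} the triple satisfies \eqref{R1}, and Theorem \ref{A} is proved.

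\section{Proof of Theorem \ref{B}}\label{pB}

\subsection{Existence and the metrical claims}

Let $1\leq x\leq y\leq\infty$, keep the sequences \eqref{seq}, and apply Lemma \ref{sweep} to
\[
\bu^{(k)}=(a_k/x_{k-1},\ldots,a_k/x_{k-1},\,a_k,\,a_{k+1}),\qquad k\geq1.
\]
Both \eqref{inter} and $u_1^{(k)}\to\infty$ follow from $a_k\leq a_{k+1}/x_k$. At $\bu^{(k)}$ we have
\[
W=\frac{y_k}{1+(n-1)/x_{k-1}},\qquad \Ws=n-2+x_{k-1}+x_{k-1}y_k.
\]
At $h=u_{n+1}$ the path passes through $(a_{k+1}/x_k,\ldots,a_{k+1}/x_k,a_{k+1},a_{k+1})$, where $1/W=1+(n-1)/x_k$. So every $\ux\in M(\bP)$ has the exponents \eqref{P2}, and all triples \eqref{R2} occur.

In any template, $\delta\geq1$ unless $P_{n+1}'=1$. Thus $\delta\geq1-P_{n+1}'$, and here
\[
\Delta(q)\geq1-\frac{P_{n+1}(q)}{q}=\frac1{1+W(q)}.
\]
By \eqref{dict} and Theorem \ref{VP}(b),
\[
\dim_HM(\bP)\geq\frac1{1+w},\qquad \dim_PM(\bP)\geq\frac1{1+\hw}\geq\frac12.
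\]

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Again take a template $\bP$ with $\ux\in M(\bP)$. Lemma \ref{gap} with $j=n$ gives
\begin{equation}\label{ratio2}
\frac{P_{n+1}(q)}{P_n(q)}\leq\frac{P_{n+1}(t)}{P_n(r)}=\frac{P_{n+1}(s)}{P_{n+1}(r)}=\frac{W(s)}{W(r)}\leq y+o(1).
\end{equation}
There are arbitrarily large $q$ with $P_{n-1}(q)=P_n(q)$. For these $P_{n-1}(t)\geq P_n(r)$, so \eqref{ratio2} gives $1/W(t)\geq1+1/y-o(1)$. Hence $\wo<1$ and $x$ is finite.

Let $q$ be arbitrary again. At $r$ and $t$ we have $P_n=P_{n+1}$, hence $1/\wo+o(1)\geq1/W\geq1+(n-1)P_1/P_{n+1}$. Thus $P_{n+1}/P_1\geq x-o(1)$ holds at $r$ and $t$, and therefore at $q$. Together with \eqref{ratio2}, this shows that for all large arguments
\begin{equation}\label{high}
\frac{P_{n+1}}{P_1}\geq x-o(1),\qquad \frac{P_n}{P_1}\geq\max\Big\{1,\frac xy\Big\}-o(1).
\end{equation}

The function $W$ decreases wherever $P_{n+1}$ is constant, and $P_{n+1}$ is unbounded. So $W(q)\to\om$ along a sequence of points $q\to\infty$ with $P_{n+1}'(q)>0$. For such a point and any $j$ we have $q\in[r,s]$ in Lemma \ref{gap}, whence
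\[
\frac{P_j(q)}{P_1(q)}=\frac{P_{j+1}(r)}{P_1(r)}.
\]
We bound this quotient from below by \eqref{high} for $j=n,n-1$, and by $1$ for $j\leq n-2$. Summing gives
\[
\frac{1+\Ws(q)}{1+W(q)}=\frac{P_1(q)+\cdots+P_n(q)}{P_1(q)}\geq x+\max\Big\{1,\frac xy\Big\}+n-2-o(1).
\]
Since $W(q)\to\om$ and $\limsup\Ws=\os$, the claim follows.
\end{proof}

Now let $\ux$ give equality in \eqref{BL2}. Put $x=(n-1)\wo/(1-\wo)\in[1,\infty]$ and $y=\om/\wo$. The equality says that $(\om,\wo,\os)$ is given by \eqref{P2}. We have $x\leq y$, trivially if $\om=\infty$ and by Theorem \ref{C}(b) otherwise. By Lemma \ref{xy} the triple satisfies \eqref{R2}, and Theorem \ref{B} is proved.

\section{Final comments on related work}\label{fin}

With constant sequences $x_k=x$ and $y_k=y\in(1,\infty)$, our two templates have the periods drawn in Figures 2 and 4 of \cite{Sch}, up to the change of normalization. The finer dimension formulas that supplement the main result in \cite[Section 4.2]{Sch} are not treated here. Systems in which groups of components rise together were introduced by Roy \cite{Roy2}. Lemma \ref{sweep} is in the spirit of the constructions of systems through prescribed points in \cite{Roy2} and \cite{RR}.

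Comparing a point with the neighbouring points where two consecutive minima meet is the basic method of Schmidt and Summerer \cite{SS1,SS2,SS3}, and it is also used in \cite{Sch}. The estimates \eqref{ratio1} and \eqref{ratio2} are parametric forms of the familiar bounds for the growth of consecutive best approximations. The implication $\om<\infty\Rightarrow\wo<1$ is due to Jarn\'ik \cite{Ja}. What we add is the use of the second estimates in \eqref{low} and \eqref{high}. If they are replaced by the trivial bound $1$, the same argument returns \eqref{BL1} and \eqref{BL2}.

Problems 1 and 2 of \cite{Sch} ask for sharp improvements of \eqref{BL1} and \eqref{BL2} outside the ranges \eqref{R1} and \eqref{R2}. Theorem \ref{C} is a strict improvement whenever $y<x$, but we do not claim that it is sharp there.

\end{document}
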